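\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cond}{\stackrel{\mathcal{D}}{\to}}
\newcommand{\conp}{\stackrel{\mathrm{Pr}}{\to}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\one}{\mathbf{1}}
\newcommand{\hS}{\hat{\boldsymbol{\Sigma}}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
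\newcommand{\cU}{\mathcal{U}}\newcommand{\cE}{\mathcal{E}}

\title{The likelihood ratio test for independence under arbitrary
misspecification in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian likelihood ratio test for the independence of a possibly increasing number of blocks when the dimension is proportional to the sample size. The available limit theorems require each block to be a linear image of independent coordinates. We allow arbitrary distributions within the blocks, with no moment or smoothness conditions. Provided that no single block dominates in kurtosis, which is automatic for identically distributed blocks, the null distribution is approximately that of a normal variable plus an explicit compound Poisson variable built from the leverage scores. As a consequence, one observable number $\Delta_n$, a function of Mardia's kurtosis coefficients, decides whether the test is robust. The normal-theory limit holds if and only if $\Delta_n\to0$, and the type I error tends to one if and only if $\Delta_n\to\infty$. In particular, the test is valid for all log-concave blocks, but it can fail completely for sub-Gaussian ones. The results follow from a limit theorem for determinants of randomly permuted deterministic data.
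\end{abstract}

\section{Introduction}

The classical tests of multivariate analysis were derived for normal populations of fixed dimension. Today they are applied to data whose dimension $p$ is comparable to the sample size $n$ and whose distribution is unknown. The effect of the dimension is well understood. For Wilks' likelihood ratio test of the independence of $q$ sub-vectors \cite{wilks}, central limit theorems for normal data were obtained in \cite{jiangyang} for fixed $q$ and in \cite{qi,dette} for increasing $q$.

Much less is known about the effect of the distribution. D\"ornemann \cite{doernemann} proved that the normal-theory limit persists if the observations are linear images of i.i.d.\ continuous variables with $4+\delta$ moments. Bao et al.\ \cite{bao} treated general spectral statistics and block sizes, again for independent coordinates. For blocks of size one, the moment condition was lowered in \cite{heinyparolya,lipan,liliu}; among regularly varying laws, the threshold for universality is $x^3\Pr(|\xi|>x)\to0$. Heiny et al.\ \cite{heinyhuseo} found limits of Poisson type for the trace of the squared correlation matrix beyond this threshold, at a critical growth rate $p\ll n$. Dependent coordinates have been handled for spectral statistics of a single sample covariance matrix, for instance in elliptical models \cite{hu}. All the cited results on Wilks' test, however, rely on independent coordinates inside each block. This is an assumption on precisely the part of the distribution about which the hypothesis of independence says nothing.

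In this work we remove that assumption and determine when the test is robust. The answer is given in terms of the leverage scores of the separate blocks. Let $\kappa_i$ be the normalized sum of squared deviations of the leverage scores of block $i$ from their mean, and let $\Delta_n=n^{-1}\sum_{i<j}\kappa_i\kappa_j$. Unless one $\kappa_i$ dominates all the others, the normal-theory limit holds exactly when $\Delta_n\to0$, and a true hypothesis is rejected with probability tending to one exactly when $\Delta_n\to\infty$. In between, we find the null distribution explicitly. A product of kurtosis coefficients already appears in the work of Box and Watson \cite{boxwatson} and Mardia \cite{mardia71} on the permutation variances of quadratic statistics. Our results show that such a product governs the limiting behavior of the likelihood ratio in high dimensions.

We briefly describe the proofs. The martingale argument of \cite{doernemann} exposes one coordinate at a time, which requires independent coordinates. Instead, we condition on the unordered sample of each block, so that only $q$ independent permutations remain random. An identity of Ihara--Bass type \cite{bass,bordenavecollins} turns the statistic into the determinant of a non-backtracking matrix. Following an idea of Bordenave et al.\ \cite{bcg} (see also \cite{coste}), we bound the coefficients of this determinant in $L^2$ and identify their limits through traces. The expectations are expanded in graph sums, as in \cite{male,mingospeicher}. We estimate only the first $\log^2n$ coefficients. A deterministic argument shows that these suffice, because the eigenvalues of a Gram matrix are real. No bound on a smallest eigenvalue is needed, and this is why the blocks can be arbitrary. The breakdown of the test is proved separately by a change of measure. It uses the irreducibility of exterior powers of the standard representation of the symmetric group, which was applied to expected characteristic polynomials in \cite{hps}, following \cite{mss}.

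Section \ref{sec:main} contains the results for i.i.d.\ observations, and Section \ref{sec:perm} those for permuted deterministic data. All proofs are given in Section \ref{sec:proofs}.

\section{Testing for independence of blocks with arbitrary distributions}\label{sec:main}

Let $\by_1,\dots,\by_n$ be i.i.d.\ copies of $\by=(\by^{(1)\top},\dots,\by^{(q)\top})^\top$, where $\by^{(i)}$ has dimension $p_i$ and $p=\sum_ip_i$. The distribution, $q$ and the $p_i$ may depend on $n$. We test
\begin{align}\label{null}
H_0:\ \by^{(1)},\dots,\by^{(q)}\text{ are independent}.
\end{align}
In the model of \cite{doernemann}, this is equivalent to a block-diagonal covariance matrix. Let $\hS=n^{-1}\sum_k(\by_k-\bar\by)(\by_k-\bar\by)^\top$ have the diagonal blocks $\hS_{ii}$. The Gaussian likelihood ratio is $V_n^{n/2}$, where $V_n=|\hS|/\prod_i|\hS_{ii}|$. Put $N=n-1$, $c_i=p_i/N$, $c=p/N$ and
\begin{align*}
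\mu_n&=\sum_{i=1}^q\Big(N-p_i-\frac12\Big)\log(1-c_i)-\Big(N-p-\frac12\Big)\log(1-c),\\
\sigma_n^2&=2\sum_{i=1}^q\log(1-c_i)-2\log(1-c).
\end{align*}
For normal data, we have under $H_0$
\begin{align}\label{clt}
\frac{\log V_n-\mu_n}{\sigma_n}\cond\mathcal N(0,1).
\end{align}
With $u_\alpha$ the standard normal $\alpha$-quantile, $0<\alpha<1$, the resulting test rejects if
\begin{align}\label{test}
\log V_n\le\mu_n+\sigma_nu_\alpha .
\end{align}

Let $\bP_i$ be the orthogonal projection onto the column space of the centered $n\times p_i$ data matrix of block $i$. Its diagonal entries $h_{ik}$ are the leverage scores. If $\hS_{ii}$ is invertible, then $nh_{ik}$ is the squared Mahalanobis distance of $\by_k^{(i)}$ from the sample mean. Define
\begin{align}\label{defs}
d_{ik}=\frac{h_{ik}-p_i/n}{1-c_i},\qquad \kappa_i=\sum_{k=1}^nd_{ik}^2,\qquad K_n=\sum_{i=1}^q\kappa_i,\qquad \Delta_n=\frac1n\sum_{i<j}\kappa_i\kappa_j .
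\end{align}
Mardia's sample kurtosis \cite{mardia70} of block $i$ equals $p_i^2+n(1-c_i)^2\kappa_i$. We use the following assumptions.
\begin{enumerate}
\item[(A1)] $\eta\le c\le1-\eta$ and $\max_ip_i\le(1-\eta)p$ for some fixed $\eta>0$.
\item[(A2)] With probability tending to one, all $\hS_{ii}$ are invertible.
\item[(A3)] $\max_i\kappa_i=O_{\Pr}\big(\sqrt n+K_n-\max_i\kappa_i\big)$.
\end{enumerate}
Assumption (A2) only says that $V_n$ is defined. Assumption (A3) says that a $\kappa_i$ of larger order than $\sqrt n$ does not dominate the sum of the others. Finally, let $Z\sim\mathcal N(0,1)$ and $\xi_{ijkl}\sim\mathrm{Poisson}(1/n)$ be independent of each other and of the data, and set
\begin{align}\label{psi}
\Psi_n=\sum_{i<j}\sum_{k,l=1}^n\xi_{ijkl}\log(1-d_{ik}d_{jl}).
\end{align}
We write $\cF_n$ for the $\sigma$-field generated by the empirical distributions of the $q$ separate blocks.

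\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Under the null hypothesis \eqref{null}, we have for every $M>0$
\begin{align}\label{approx}
\sup_{x\ge-M}\big|\Pr(\log V_n-\mu_n\le x\mid\cF_n)-\Pr(\sigma_nZ+\Psi_n\le x\mid\cF_n)\big|\conp0 .
\end{align}
Moreover,
\begin{enumerate}
\item[(i)] the central limit theorem \eqref{clt} holds if and only if $\Delta_n\conp0$;
\item[(ii)] the rejection probability of the test \eqref{test} tends to one if and only if $\Delta_n\conp\infty$.
\end{enumerate}
The ``if'' part of (ii) holds without (A3).
\end{theorem}

\begin{remark}\label{rem}
(i) Assumption (A3) holds whenever each block distribution occurs at least twice. Indeed, Lemma \ref{lem:hat} gives $\sum_i\Var\kappa_i=O(n)$, so that $\max_i|\kappa_i-\E\kappa_i|=O_{\Pr}(\sqrt n)$. For identically distributed blocks, Theorem \ref{thm:main} therefore applies to every distribution for which the statistic is defined.

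(ii) Light tails do not ensure robustness. Let $q=2$ and $p_1=p_2=\lfloor n/4\rfloor$, and let each block be zero with probability $\rho_n\le1/2$ and standard normal otherwise. If $m$ observations of a block coincide, their leverage scores are at most $1/m$. For $\sqrt n\rho_n\to\infty$, it follows that $\kappa_i$ is at least of order $n\rho_n$ and that $\Delta_n\conp\infty$. Thus the type I error tends to one, although the blocks are uniformly sub-Gaussian.

(iii) Assumption (A3) cannot simply be omitted. In the previous example, take $\rho_n=1/2$ for the first block and let the second block be normal. By rotation invariance, $V_n$ has exactly its normal-theory distribution. But $\kappa_1$ is of order $n$, and the beta distribution of $nh_{2k}/N$ gives $\E\kappa_2\asymp1$ and $\E\kappa_2^2=O(1)$. Hence $\Delta_n$ does not tend to zero.

(iv) We do not treat the case $p/n\to1$, which is covered in \cite{liliu} for blocks of size one. Nor do we determine the fluctuations of $\log V_n$ around a different center when $\Delta_n\to\infty$.
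\end{remark}

If the jumps of $\Psi_n$ are small, the test can be repaired by a correction in closed form.

\begin{corollary}\label{cor:corr}
In the setting of Theorem \ref{thm:main}, let $\Delta_n=O_{\Pr}(1)$ and $n^{-1}\sum_{i<j}\sum_{k,l}|d_{ik}d_{jl}|^3\conp0$. Then
\[
\frac{\log V_n-\mu_n+\Delta_n/2}{\sqrt{\sigma_n^2+\Delta_n}}\cond\mathcal N(0,1).
\]
\end{corollary}

The criterion can also be checked from the population. Suppose that each $\by^{(i)}$ has an invertible covariance matrix, let $\bx^{(i)}$ be its standardization to mean zero and identity covariance, and put $v_i=\sup_{\|\bB\|\le1}\Var(\bx^{(i)\top}\bB\bx^{(i)})$, where $\|\cdot\|$ is the spectral norm.

\begin{corollary}\label{cor:pop}
Assume (A1), (A2) and $\sum_iv_i=O(n^{3/2-\varepsilon})$ for some $\varepsilon>0$. Then \eqref{clt} holds under the null hypothesis \eqref{null}.
\end{corollary}

Linear images of independent coordinates with bounded fourth moments have $\sum_iv_i=O(n)$. Thus Corollary \ref{cor:pop} contains the version of Theorem 1 of \cite{doernemann} with estimated mean. It also covers all log-concave blocks: an isotropic log-concave law in dimension $m$ has Poincar\'e constant $O(\log 2m)$ by \cite{klartag}, so that $\sum_iv_i=O(n\log n)$. The exponent $3/2$ is optimal, since $v_i=O(n+n^2\rho_n)$ in Remark \ref{rem}(ii).

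\section{The permutation distribution}\label{sec:perm}

Let $\bU_i^0$ be deterministic $n\times p_i$ matrices with orthonormal columns orthogonal to $\one=(1,\dots,1)^\top$. Let $\bU_1,\dots,\bU_q$ arise from them by independent uniform permutations of the rows, and put
\begin{align}\label{permmodel}
\bU=(\bU_1,\dots,\bU_q),\qquad \bP_i=\bU_i\bU_i^\top,\qquad V_n=|\bU^\top\bU| .
\end{align}
This is the statistic of Section \ref{sec:main} for a fixed data set whose blocks are shuffled independently. We keep the definitions \eqref{defs} and \eqref{psi}. The numbers $\kappa_i$, $K_n$, $\Delta_n$ and
\[
\Theta_n=\sum_{i=1}^q\sum_{k\ne l}(\bP_i)_{kl}^4
\]
do not depend on the permutations, and neither does the conditional law of $\Psi_n$. The next result is an analogue for determinants of the combinatorial central limit theorem \cite{hoeffding}. Spectral statistics in the special case of scalar blocks consisting of ranks were studied in \cite{spearman}.

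\begin{theorem}\label{thm:perm}
In model \eqref{permmodel}, assume (A1), $K_n=O(\sqrt n)$ and $\Theta_n=o(n)$. Then, for every $M>0$,
\[
\sup_{x\ge-M}\big|\Pr(\log V_n-\mu_n\le x)-\Pr(\sigma_nZ+\Psi_n\le x)\big|\to0 .
\]
\end{theorem}

The complementary bound needs no condition on the data.

\begin{theorem}\label{thm:break}
In model \eqref{permmodel}, assume (A1). There are constants $C$ and $n_0$, depending only on $\eta$, such that for all $n\ge n_0$ and $M\ge0$
\[
\Pr(\log V_n-\mu_n\ge-M)\le Ce^M/\Delta_n .
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first deduce Theorem \ref{thm:main} from Theorems \ref{thm:perm} and \ref{thm:break}, then prove these two, and finish with the corollaries. Throughout, $n$ is large, $C$ denotes constants independent of $n$, and $a\lesssim b$ means $a\le Cb$. We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$.

Let $\bI_W$ be the projection onto $W=\one^\perp\subset\mathbb R^n$. In model \eqref{permmodel}, define
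\[
a_i=\frac{c_i}{1-c_i},\qquad \bA_i=\frac{\bP_i-c_i\bI_W}{1-c_i}.
\]
On $W$, the matrix $\bA_i$ has the eigenvalues $1$ and $-a_i$ with multiplicities $p_i$ and $N-p_i$. Its diagonal entries are $d_{ik}\in(-a_i,1)$, and
\begin{align}\label{Aprop}
\bA_i\one=\mathbf 0,\quad \tr\bA_i=0,\quad \bA_i^2=(1-a_i)\bA_i+a_i\bI_W,\quad \|\bA_i\|_F^2=Na_i\ge1 .
\end{align}
Both $\|\bA_i\|$ and $\sum_ia_i$ are at most $1/\eta$. Since $a_ia_j<1$ for $i\ne j$, the measure $\nu_n=n^{-1}\sum_{i<j}\sum_{k,l}\delta_{d_{ik}d_{jl}}$ is supported in $[-1/\eta,1)$. We can write $e^{\Psi_n}=\prod_{x\in\Xi_n}(1-x)$ for a Poisson process $\Xi_n$ with intensity $\nu_n$. From $\int x\,d\nu_n=0$, $\int x^2d\nu_n=\Delta_n$ and $\E\prod_{x\in\Xi_n}g(x)=\exp\int(g-1)\,d\nu_n$, we get
\begin{align}\label{psimom}
\E e^{\Psi_n}=1,\quad \E e^{2\Psi_n}=e^{\Delta_n},\quad
\E e^{\Psi_n/2}=\exp\Big\{-\frac12\int(1-\sqrt{1-x})^2d\nu_n\Big\}\le e^{-\Delta_n/C}.
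\end{align}

Let $\bM=(a_jI\{i\ne j\})_{i,j\le q}$ and $b_m=\tr\bM^m$. Iterating $\sum_{j\ne i}a_j(1-c_j)=c-c_i\le c(1-c_i)$ gives
\begin{align}\label{chain}
b_m\le\sum_{i_1\ne i_2,\ \dots,\ i_{m-1}\ne i_m}a_{i_1}\cdots a_{i_m}\le c^m/\eta .
\end{align}
As $\bI-\bM$ is a rank-one perturbation of a diagonal matrix, $|\bI-\bM|=(1-c)/\prod_i(1-c_i)$. Therefore
\begin{align}\label{bsum}
\sum_{m\ge2}\frac{b_m}m=\frac{\sigma_n^2}2,\qquad\text{and in particular}\qquad \eta^3\le b_2\le\sigma_n^2\lesssim1 .
\end{align}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:main}}]
We work on the event in (A2). Under $H_0$, permuting the observations of each block separately does not change the law of the sample. Conditionally on $\cF_n$, we are thus in model \eqref{permmodel}. We claim that
\begin{align}\label{theta}
\Theta_nI\{K_n\le R\sqrt n\}=o_{\Pr}(n)\qquad\text{for every }R>0 .
\end{align}
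Fix $\varepsilon>0$. Since $\sum_{k,l}(\bP_i)_{kl}^4\le\sum_kh_{ik}^2\le\kappa_i+p_i^2/n$, the blocks with $p_i\le\varepsilon n$ contribute at most $K_n+\varepsilon n$ to $\Theta_n$. There are at most $1/\varepsilon$ other blocks. To each of them we apply Lemma \ref{lem:hat} with the rows $(1,\by_k^{(i)\top})$, for which $\bH=\bP_i+\one\one^\top/n$ and $\kappa=(1-c_i)^2\kappa_i$. If $\E\kappa\le n^{3/4}$, the choice $r=\lfloor n^{7/8}\rfloor$ shows that the expected contribution of the block is $O(n^{7/8})$. Otherwise, Chebyshev's inequality gives $\Pr(K_n\le R\sqrt n)=O(n^{-1/2})$. This proves \eqref{theta}.

On $\{\Delta_n>R\}$, both conditional probabilities in \eqref{approx} are at least $1-Ce^M/R$, by Theorem \ref{thm:break} and \eqref{psimom}. On $\{\Delta_n\le R\}$, we use
\[
2n\Delta_n=\sum_i\kappa_i(K_n-\kappa_i)\ge(K_n-\max_i\kappa_i)^2 .
\]
By (A3) and \eqref{theta}, we have $K_n=O_{\Pr}(\sqrt n)$ and $\Theta_n=o_{\Pr}(n)$ on this event. Theorem \ref{thm:perm} holds for every sequence of data sets, and so it holds uniformly over all data with $K_n\le R'\sqrt n$ and $\Theta_n\le\varepsilon_nn$, for any given $R'$ and $\varepsilon_n\to0$. Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{approx}.

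If $\Delta_n\conp0$, then $\Psi_n\conp0$ by \eqref{psimom}, and \eqref{clt} follows. Conversely, assume \eqref{clt} and consider a subsequence with $\sigma_n\to\sigma$. By \eqref{approx}, $\sigma_nZ+\Psi_n\cond\mathcal N(0,\sigma^2)$. The variables $e^{(\sigma_nZ+\Psi_n)/2}$ are bounded in $L^2$, so their means converge to $e^{\sigma^2/8}$. Hence $\E e^{\Psi_n/2}\to1$, and \eqref{psimom} forces $\Delta_n\conp0$. This proves (i).

The ``if'' part of (ii) follows from Theorem \ref{thm:break}. On $\{\Delta_n\le R\}$, the Paley--Zygmund inequality gives $\Pr(e^{\Psi_n}\ge1/2\mid\cF_n)\ge e^{-R}/4$. By \eqref{approx} and \eqref{bsum}, the test accepts with probability at least $\delta\Pr(\Delta_n\le R)-o(1)$ for some $\delta=\delta(R)>0$. This gives the converse.
\end{proof}

\begin{lemma}\label{lem:hat}
Let $\bH$ be the orthogonal projection onto the column space of an $n\times m$ matrix with i.i.d.\ rows $\bz_1^\top,\dots,\bz_n^\top$, $m\le n$, and let $\kappa=\sum_k(H_{kk}-m/n)^2$. Then $\Var\kappa\le16m$ and, for integers $2\le r\le n/2$,
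\[
\E\sum_{k\ne l}H_{kl}^4\le\frac{2n(\E\kappa+4)}r+16r .
\]
\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:hat}}]
Let $\bH^{(l)}$ be the projection obtained after replacing $\bz_l$ by zero. For $k\ne l$, we have $H^{(l)}_{kk}=H_{kk}+H_{kl}^2/(1-H_{ll})$, where $0/0=0$. Thus $\sum_k|H_{kk}^{(l)}-H_{kk}|\le2H_{ll}$, and $\kappa$ changes by at most $4H_{ll}$. The Efron--Stein inequality gives the first claim.

Let $\mathcal G$ be generated by all rows except $\bz_2,\dots,\bz_{r+1}$, and put
\[
\psi=\E[H_{12}^2\mid\mathcal G,\bz_2],\qquad \varphi=\E[H_{11}^{(2)}-H_{11}\mid\mathcal G,\bz_2]\ge\psi,\qquad \bar\varphi=\E[\varphi\mid\mathcal G].
\]
The variables $\E[H_{11}\mid\mathcal G,\bz_l]-\E[H_{11}\mid\mathcal G]$, $2\le l\le r+1$, are mutually orthogonal projections of $H_{11}$, each distributed as $\bar\varphi-\varphi$. Hence $\E(\varphi-\bar\varphi)^2\le\Var(H_{11})/r\le\E\kappa/(nr)$. Exchangeability gives $\E[\psi\mid\mathcal G]\le1/r$ and, since $\tr\bH^{(2)}\le\tr\bH\le n$, also $\E\bar\varphi\le1/N$. From
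\[
\E\psi^2\le\E\psi\varphi\le\tfrac12\E\psi^2+\tfrac12\E(\varphi-\bar\varphi)^2+\E\psi\bar\varphi
\]
we obtain $\E\psi^2\le(\E\kappa+4)/(nr)$.

Let $\bH'$ be the projection obtained after resampling $\bz_3,\dots,\bz_{r+1}$, so that $\E\psi^2=\E H_{12}^2(H'_{12})^2$. The two column spaces share a subspace of codimension at most $r$ in each, whence $\|\bH-\bH'\|_F^2\le2r$. By exchangeability of the common rows, $\E(H_{12}-H_{12}')^2\le8r/n^2$. The second claim now follows from $H_{12}^4\le2H_{12}^2(H_{12}')^2+2(H_{12}-H_{12}')^2$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:perm}}]
Fix $\varrho>1$ with $\varrho^2(1-\eta)<1$, and let $k_n=\lfloor\log^2n\rfloor$. For $\bt\in\mathbb C^q$, define the block matrix $\bB(\bt)=(t_i\bA_iI\{i\ne j\})_{i,j\le q}$ and write
\[
D(\bt)=\det(\bI+\bB(\bt))=\sum_{k\ge0}D_k(\bt),
\]
where $D_k$ is homogeneous of degree $k$. It suffices to show that every subsequence has a further subsequence along which the assertion holds.

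Take $\cU$, $\bt(s)$ and $F_n$ from Lemma \ref{lem:bass}, and put $E_n(s)=\sum_{k\le k_n}D_k(\bt(s))$. Since $\bt(\infty)=\mathbf 0$, we have $E_n(\infty)=1$ and
\[
\det(s\bI+\bU^\top\bU)/F_n(s)-E_n(s)=O(s^{-k_n-1}),\qquad s\to\infty .
\]
By Lemma \ref{lem:L2}, $\E|E_n(s)|^2\lesssim1$ uniformly on $\cU$. By the mean value inequality, $\sup_\cU|E_n|=O_{\Pr}(1)$ after shrinking $\cU$. Lemma \ref{lem:det} holds for all deterministic sequences, and hence uniformly under a given bound on $\sup_\cU|E_n|$. We conclude that
\begin{align}\label{trunc}
V_ne^{-\mu_n-\sigma_n^2/4}=\sum_{k\le k_n}D_k(\one)+o_{\Pr}(1).
\end{align}

With $T_m=\tr\bB(\one)^m$, we have the identity of formal power series
\[
\sum_kD_k(\one)z^k=\exp\sum_{m\ge1}\frac{(-1)^{m-1}}mT_mz^m .
\]
Let $G_m$ be normal variables, independent of each other and of $\Xi_n$, with variance $2mb_m$, mean $b_{m/2}$ for even $m$, and mean zero for odd $m$. Put $T_m^*=G_m$ for odd $m$ and $T_m^*=G_m+2\sum_{x\in\Xi_n}x^{m/2}$ for even $m$. Replacing $T_m$ by $T_m^*$ defines
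\[
D^*(z)=\sum_kD_k^*z^k=\exp\Big\{\sum_{m\ge1}\frac{(-1)^{m-1}}mG_mz^m\Big\}\prod_{x\in\Xi_n}(1-z^2x).
\]
On $|z|=\varrho$, the first factor is bounded in $L^2$ by \eqref{chain}, and the second has second absolute moment $\exp(\varrho^4\Delta_n)\lesssim1$. Thus $\E|D_k^*|^2\lesssim\varrho^{-2k}$, and Lemma \ref{lem:L2} gives the same bound for $D_k(\one)$, $k\le k_n$.

Pass to a subsequence along which $\sigma_n$ and all joint cumulants of the $T_m^*$ converge. For finitely many $m$, the cumulants of order $r$ are bounded by $C^r$, so the limit law is determined by its moments. By Lemma \ref{lem:traces}, $(T_m)$ and $(T_m^*)$ have the same finite-dimensional limits. The same is then true of $(D_k(\one))$ and $(D_k^*)$. By the geometric bounds, the right-hand side of \eqref{trunc} and $D^*(1)$ have the same limit law.

By \eqref{bsum}, the exponent in $D^*(1)$ is normal with mean $-\sigma_n^2/4$ and variance $\sigma_n^2$. Hence $V_ne^{-\mu_n}$ and $e^{\sigma_nZ+\Psi_n}$ have the same limit law. It has no atoms in $(0,\infty)$, because of the independent nondegenerate lognormal factor. The distribution functions therefore converge uniformly on $[e^{-M},\infty)$.
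\end{proof}

\subsection*{Auxiliary results for the proof of Theorem \ref{thm:perm}}

The assumptions of Theorem \ref{thm:perm} are in force in this subsection. The change of variables in the first lemma is a form of the subordination for free convolutions used in \cite{bao}. Neighborhoods of $[0,\infty]$ are taken in the Riemann sphere.

\begin{lemma}\label{lem:bass}
Every subsequence has a further subsequence along which the following holds. There are a fixed open neighborhood $\cU$ of $[0,\infty]$ and deterministic holomorphic functions $t_i$ on $\cU$ with $|t_i|\le\sqrt\varrho$, $t_i(0)=1$ and $t_i(\infty)=0$, such that
\[
D(\bt(s))=\det(s\bI+\bU^\top\bU)/F_n(s).
\]
Here $F_n$ is deterministic, holomorphic and zero-free on $\cU\setminus\{\infty\}$, $F_n'/F_n=O(n^2)$ locally uniformly, and $F_n(0)=\exp(\mu_n+\sigma_n^2/4)$.
\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:bass}}]
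For $g\ge0$, the equation $(1-t_i)(1+a_it_i)=g(1+a_i)t_i$ has the solution
\[
t_i=\frac{2(1-c_i)}{g+1-2c_i+\sqrt{g^2+2(1-2c_i)g+1}}\in(0,1].
\]
Put
\[
\beta=1-\sum_i\frac{a_it_i}{1+a_it_i}\ge1-c,\qquad s=g\beta=g-\sum_ic_i(1-t_i).
\]
For $g>0$, we have $t_i\bA_i(\bI-t_i\bA_i)^{-1}=\bP_i/g-a_it_i(1+a_it_i)^{-1}\bI$ on $W$. The determinant $D(\bt)$ may be computed on $W^q$. Using $\det(\bI+\mathbf{XY})=\det(\bI+\mathbf{YX})$ twice, we get
\begin{align*}
D(\bt)&=\prod_i{\det}_W(\bI-t_i\bA_i)\cdot{\det}_W\Big(\bI+\sum_it_i\bA_i(\bI-t_i\bA_i)^{-1}\Big)\\
&=\prod_i(1-t_i)^{p_i}(1+a_it_i)^{N-p_i}\cdot{\det}_W(\beta\bI+\bU\bU^\top/g)
=\det(s\bI+\bU^\top\bU)/F_n,
\end{align*}
where
\[
1/F_n=\beta^{N-p}\prod_i(1+a_it_i)^{N-2p_i}\{(1+a_i)t_i\}^{p_i}.
\]
At $g=0$ we have $s=0$, $t_i=1$ and $\beta=1-c$, which gives the stated value of $F_n(0)$.

The formula for $t_i$ is analytic in $(c_i,g)$ on the compact set $[0,1-\eta]\times[0,\infty]$, and $gt_i\to1-c_i$ as $g\to\infty$. So there is a fixed neighborhood of $[0,\infty]$ on which all $t_i$ are holomorphic in $g$, $|t_i|\le\sqrt\varrho$, and the moduli of $\beta$, $1+a_it_i$ and $(1+g)t_i$ are bounded above and away from zero. On $[0,\infty)$,
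\[
\frac{ds}{dg}=1-\sum_i\frac{c_it_i^2}{1-c_i+c_it_i^2}\ge1-c\ge\eta .
\]
By Montel's theorem, the bounded functions $s(g)-g$ converge along a subsequence. The limit of $s$ maps $[0,\infty]$ bijectively onto itself and is locally conformal there, including at $\infty$. Hence it is conformal on a neighborhood. By Rouch\'e's theorem, $s$ has a holomorphic inverse on a fixed neighborhood $\cU$ for large $n$. We substitute this inverse for $g$. The identity extends by analytic continuation, and Cauchy's estimate for each factor of $F_n$ gives the bound on $F_n'/F_n$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\cU$ be an open neighborhood of $[0,\infty]$, and let $\chi_n$ be monic polynomials of degree at most $n$ with all zeros in $(-\infty,0]$. Let $F_n$ be holomorphic and zero-free on $\cU\setminus\{\infty\}$, with $F_n'/F_n=O(n^2)$ locally uniformly. Let $E_n$ be holomorphic and uniformly bounded on $\cU$, with $E_n(\infty)=1$. If, for each $n$, $\chi_n/F_n-E_n=O(s^{-k_n-1})$ as $s\to\infty$, then $\chi_n(0)/F_n(0)-E_n(0)\to0$.
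\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:det}}]
We use the Bernstein--Walsh theorem \cite[Section 6.3]{ransford}: if $f$ is holomorphic near a compact set with connected complement, then there is $\theta<1$ such that $f$ can be approximated on this set within $O(\theta^k)$ by polynomials of degree at most $k$.

We may assume that $\cU$ is connected and that $E_n\to E$ locally uniformly. Then $E(\infty)=1$. Consider the slit discs $\cK_\varepsilon=\{s:|s|\le1/\varepsilon,\ \operatorname{dist}(s,[0,\infty))\ge\varepsilon\}$. Choose $\varepsilon<1$ such that the boundary $\Gamma$ and the exterior of $\cK=\cK_\varepsilon$ lie in $\cU$, and $E$ has no zero on $\Gamma$. Choose $\varepsilon'<\varepsilon$ such that $E$ has no zero in $\cK'\setminus\cK$, where $\cK'=\cK_{\varepsilon'}$. By Hurwitz's theorem, $E_n$ has a fixed number of zeros $\zeta_1,\dots,\zeta_d$ outside $\cK$, and they converge to those of $E$. Let $\omega_n(s)=\prod_a(s-\zeta_a)$, and let $x_j$ denote the zeros of $\chi_n$.

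The logarithmic derivatives of $\chi_n$ and $F_nE_n$ differ by $O(s^{-k_n-2})$. Integrating over a large circle and moving the contour to $\Gamma$, we get for all polynomials $f$ of degree at most $k_n$
\begin{align}\label{contour}
\sum_jf(x_j)=\sum_{a=1}^df(\zeta_a)+\frac1{2\pi\mathrm i}\oint_\Gamma f\,\frac{(F_nE_n)'}{F_nE_n}\,ds .
\end{align}
The integral is $O(n^2\sup_\Gamma|f|)$. Taking $f(s)=s^{2\lfloor k_n/2\rfloor}$ shows that all $x_j$ lie in a fixed interval $[-R,0]$. There is a fixed polynomial $\phi$ with $|\phi|\le1/2$ on $\cK$ and $|\phi|\ge1$ on $[-R,0]\setminus\operatorname{int}\cK'$, because these compact sets are disjoint and their union has connected complement. Apply \eqref{contour} to $f(s)=\psi(s)\overline{\psi(\bar s)}$, where $\psi=\omega_n\phi^m$ and $m$ is a small multiple of $k_n$. This $f$ vanishes at the $\zeta_a$ and is nonnegative on the real line. Therefore
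\[
\sum_{x_j\notin\cK'}|\omega_n(x_j)|^2\lesssim n^24^{-m}\to0 .
\]
Hence every $x_j\notin\cK'$ is within $o(1)$ of a zero of $E$ outside $\cK$.

Let $\mathcal L$ be the disjoint union of $\cK'$ and small fixed closed discs around these zeros of $E$. It contains all $x_j$ and $\zeta_a$. Since $n^2\theta^{k_n}\to0$ for every $\theta<1$, identity \eqref{contour} holds up to $o(1)$ for every fixed $f$ holomorphic near $\mathcal L$. Taking the indicator of a disc shows that it contains as many $x_j$ as $\zeta_a$. Consequently,
\[
\prod_{x_j\notin\cK'}(-x_j)=\omega_n(0)+o(1).
\]
Next, take $f(s)=\log(-s)$ near $\cK'$ and $f=0$ near the discs. On and outside $\Gamma$, write $F_nE_n/\omega_n=(s+1)^re^{h(s)}$, where $r$ is an integer and $h$ is holomorphic with $h(\infty)=0$. The factors $\omega_n$ and $(s+1)^r$ contribute nothing to the integral in \eqref{contour}. After an integration by parts, the last term of \eqref{contour} equals $-(2\pi\mathrm i)^{-1}\oint_\Gamma h(s)s^{-1}ds=h(0)$. Thus
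\[
\prod_{x_j\in\cK'}(-x_j)=(1+o(1))\,F_n(0)\,(E_n/\omega_n)(0).
\]
By the maximum principle, $(E_n/\omega_n)(0)$ is bounded. Multiplying the last two displays proves the lemma.
\end{proof}

The remaining lemmas rest on one expansion. Let $\cE$ be a set of at most $2k_n$ edges, each consisting of two half-edges called its tail and its head. For a permutation $\vartheta$ of $\cE$, consider
\begin{align}\label{X}
X(\vartheta)=\sum_{\substack{\mathbf i\in[q]^\cE\\ i_e\ne i_{\vartheta(e)}\ \forall e}}\ \sum_{\mathbf u\in[n]^\cE}\ \prod_{e\in\cE}(\bA_{i_e})_{u_e,u_{\vartheta(e)}} .
\end{align}
We say that the head of $e$ is \emph{linked} to the tail of $\vartheta(e)$. A \emph{diagram} consists of $\vartheta$, a partition of the half-edges into \emph{nodes}, and a partition $\pi$ of the nodes into \emph{vertices}. The classes of nodes connected by links are called \emph{contacts}. The vertices and edges form a multigraph, whose components are called \emph{clusters}. We write $|L|$ and $|Q|$ for the numbers of nodes in a contact $L$ and a cluster $Q$. A \emph{coloring} assigns an index $i(Q)\in[q]$ to each cluster so that linked half-edges have different colors. If a coloring exists, then $|L|\ge2$ for all contacts. For a cluster $Q$, put
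\[
S_i(Q)=n^{-|Q|/2}\sum_{\phi}\ \prod_{\text{edges }uv\text{ of }Q}(\bA_i)_{\phi(u),\phi(v)},
\]
where $\phi$ runs over all maps from the vertices of $Q$ to $[n]$. This number does not depend on the random permutations.

A term of \eqref{X} gives the label $(i_e,u_e)$ to the tail of $e$ and the label $(i_e,u_{\vartheta(e)})$ to its head. Its nodes are the classes of half-edges with equal labels. Fix $\mathbf i$ and the nodes, and suppose that there are $\ell$ contacts and $m_i$ nodes of color $i$. The number of corresponding $\mathbf u$ is at most $n^\ell$, and it is at least $(n)_\ell$ if all contacts have two nodes. For each such $\mathbf u$, the expectation factorizes over the colors. The factor of color $i$ is the average of the product of its entries over the $(n)_{m_i}$ injective maps from its nodes to $[n]$. M\"obius inversion expresses a sum over injective maps through unrestricted sums on the vertices of partitions $\pi$, with coefficients $\mathsf m(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$. Consequently, $\E X(\vartheta)$ is the sum, over all colored diagrams with permutation $\vartheta$, of
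\begin{align}\label{contrib}
\lambda\,\mathsf m(\pi)\prod_{\text{contacts }L}n^{1-|L|/2}\prod_{\text{clusters }Q}S_{i(Q)}(Q).
\end{align}
Here $0\le\lambda\le2$, and $\lambda=1+O(|\cE|^2/n)$ if all contacts have two nodes.

A \emph{bundle} is a cluster with two vertices, each a single node, that consists of at least two parallel edges and no loops. A \emph{rose} is a cluster with a single node and at least two loops. All other clusters are called \emph{irregular}.

\begin{lemma}\label{lem:cluster}
There is a sequence $\varepsilon_n\to0$ such that the following holds for every cluster $Q$ with $e$ edges. If $Q$ is a bundle with $e=2$, then $S_i(Q)=a_iN/n$. Moreover,
\[
\sum_{i=1}^q|S_i(Q)|\le C^e\times
\begin{cases}
1,& Q\text{ is a rose},\\
\varepsilon_n,& Q\text{ is a bundle with }e\ge3,\\
n^{-1/4},& Q\text{ is irregular},\\
n^{-|Q|/10},& Q\text{ is irregular and all its nodes have degree at most }4.
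\end{cases}
\]
\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:cluster}}]
By \eqref{Aprop}, $S_i(Q)=0$ if $Q$ is a single loop or has a vertex of degree one. We exclude these cases. Let $Q$ have $v$ vertices, and put $r=|Q|-v$.

If $v=1$, the sum over $\phi$ is $\sum_kd_{ik}^e$, and $K_n\lesssim\sqrt n$ gives $\sum_i|S_i(Q)|\le C^en^{-r/2}$.

Let $v=2$. Without loops, the sum over $\phi$ is $\sum_{k,l}(\bA_i)_{kl}^e$, which equals $Na_i$ for $e=2$. For $e\ge3$, we get $\sum_i|S_i(Q)|\le C^e\varepsilon_nn^{-r/2}$, since by the Cauchy--Schwarz inequality
\[
\sum_i\sum_{k,l}|(\bA_i)_{kl}|^3\lesssim\{n(K_n+\Theta_n+1)\}^{1/2}=o(n).
\]
Suppose that there is a loop. If only one edge joins the two vertices, then both carry loops, and the sum over $\phi$ is at most $C^e\kappa_i$ in modulus. Otherwise, it is at most $C^e\sum_k|d_{ik}|(\bA_i^2)_{kk}\le C^e(\kappa_i+a_i\sqrt{n\kappa_i})$ by \eqref{Aprop}. In both cases, $\sum_i|S_i(Q)|\le C^en^{-r/2-1/4}$. These estimates imply all claims for $v\le2$.

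For $v\ge3$, we use the operator argument of \cite{mingospeicher}. Choose a spanning tree with $\ell$ leaves, $2\le\ell\le v-1$, and root it at a leaf. Order the vertices so that each precedes its parent, and direct all edges other than loops forwards. Write $\bA_i=\bR\mathbf O\bR$ with $\bR=(\bA_i^2)^{1/4}$ and $\|\mathbf O\|\le1$. To a vertex with $\alpha$ incoming edges, $\beta$ outgoing edges and $j$ loops, assign the operator
\[
\sum_{k=1}^nd_{ik}^j(\bR\mathbf e_k)^{\otimes\beta}\{(\bR\mathbf e_k)^{\otimes\alpha}\}^\top .
\]
The sum over $\phi$ is the composition of these operators and of one factor $\mathbf O$ for each directed edge, all tensored with identities. If $\alpha,\beta\ge1$, as at every inner vertex of the tree, the norm of the operator is at most $C^{\alpha+\beta+j}$. Otherwise, it is at most $C^{\alpha+\beta+j}\|\bA_i\|_F$. For $j\ge1$, this follows from $\kappa_i\le\|\bA_i\|_F^2$. For $j=0$, the squared norm is $\sum_{k,l}(\bR^2)_{kl}^{\alpha+\beta}$ with $\alpha+\beta\ge2$. The sum over $\phi$ is thus at most $C^e(na_i)^{\ell/2}$ in modulus, and
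\[
\sum_i|S_i(Q)|\le C^en^{-(v-\ell+r)/2}.
\]
Every leaf is adjacent to an inner vertex, and the inner vertices contain at most $v-\ell+r$ nodes. If all nodes have degree at most $4$, then $\ell\le4(v-\ell+r)$, and hence $|Q|\le5(v-\ell+r)$.
\end{proof}

\begin{lemma}\label{lem:L2}
Uniformly in $k\le k_n$ and $\bt\in\mathbb C^q$, we have $\E|D_k(\bt)|^2\lesssim\varrho^{-2k}\max_i|t_i|^{2k}$.
\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:L2}}]
We may assume that $\max_i|t_i|=1$. The coefficient $D_k(\bt)$ is the sum of the principal $k\times k$ minors of $\bB(\bt)=\operatorname{diag}(t_i\bA_i)\{(\one\one^\top-\bI_q)\otimes\bI_n\}$. By the Cauchy--Binet formula, it equals $(k!)^{-1}\sum_\vartheta\operatorname{sgn}(\vartheta)X'(\vartheta)$, where $\vartheta$ runs over the permutations of $[k]$. Here $X'$ is the sum \eqref{X} with the additional factors $t_{i_e}$, restricted to terms in which the tails have distinct labels and the heads have distinct labels.

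In $|D_k|^2$, we mark each of the $2k$ edges by the factor from which it comes. Only \emph{admissible} diagrams occur, in which links preserve marks and each node contains at most one head and one tail of each mark. In particular, all nodes have degree at most $4$. Define the weight of a diagram by
\[
w=\varrho^{|\cE|}(4k_n)^r\prod_Ln^{1-|L|/2}\sum_{\text{colorings}}\ \prod_Q|S_{i(Q)}(Q)|,
\]
where $r$ is the number of nodes minus the number of vertices. Since $|\mathsf m(\pi)|\le(4k_n)^r$, formula \eqref{contrib} gives $\varrho^{2k}\E|D_k|^2\le2(k!)^{-2}\sum w$. The weight is multiplicative over the connected components of a diagram, where clusters are connected through contacts. By the exponential formula for labeled structures,
\[
\varrho^{2k}\E|D_k|^2\le2\exp\Big({\sum}'w\Big),
\]
where $\sum'$ runs over the isomorphism classes of connected admissible diagrams that have a coloring and at most $2k_n$ edges. It remains to bound this sum. In doing so, we may drop constraints on the colors.

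In a contact with two nodes, every link joins one node to the other, so the two degrees agree. A \emph{chain} is a sequence of $m\ge1$ bundles in which consecutive bundles meet in such contacts. Its edges form $g\in\{2,3,4\}$ strands running from one end to the other. Mark and direction are constant along a strand, and they distinguish the strands. Hence there are at most $16$ chains of each length, up to isomorphism. The weight of a chain is at most $(\varrho^2c)^m/\eta$ for $g=2$, by \eqref{chain}, and at most $(C\varepsilon_n)^m$ for $g\ge3$. So the total weight of all chains is $O(1)$.

Call a node \emph{bad} if it lies in an irregular cluster or in a contact with at least three nodes. A connected diagram without bad nodes is a chain closed up to a cycle, or a possibly empty chain with a rose at each end. These diagrams have total weight $O(1)$.

Now consider a connected diagram with $s$ bad nodes, $1\le s\le4k_n$. Its \emph{core} consists of the clusters containing a bad node, and has at most $2s$ nodes. The other clusters form pieces, each of which is a chain, or a possibly empty chain ending in a rose. The pieces are attached to the core by contacts with two nodes, so there are at most $2s$ of them. The core, its links and the attachments are specified by the marks and directions of at most $Cs$ half-edges and a bounded number of partitions of them. This leaves at most $(Cs)^{Cs}$ possibilities. We have $r\le s$, and $n^{1-|L|/2}\le n^{-|L|/6}$ for $|L|\ge3$. By Lemma \ref{lem:cluster}, the core and the contacts therefore contribute a factor of at most $(Ck_n)^sn^{-s/10}$. Summing over each piece gives a factor $O(1)$. The total weight of the diagrams with bad nodes is thus at most $\sum_{s\ge1}(k_n^Cn^{-1/10})^s=o(1)$.
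\end{proof}

\begin{lemma}\label{lem:traces}
Every fixed joint cumulant of $T_1,T_2,\dots$ differs by $o(1)$ from the corresponding cumulant of $T_1^*,T_2^*,\dots$.
\end{lemma}

\begin{proof}[\textbf{\upshape Proof of Lemma \ref{lem:traces}}]
We have $T_{m_1}\cdots T_{m_r}=X(\vartheta)$, where $\vartheta$ has cycles of lengths $m_1,\dots,m_r$. The number of diagrams is now fixed. By \eqref{contrib} and Lemma \ref{lem:cluster}, up to an error $o(1)$ we may keep only those in which all contacts have two nodes and all clusters are roses or bundles with two edges. For these, we may replace $\lambda$ by $1$. Their contributions, summed over the colorings, are bounded and factorize over connected components. By the moment--cumulant formula, the joint cumulant of $T_{m_1},\dots,T_{m_r}$ equals the sum over the connected ones, up to $o(1)$.

The node of a rose has degree at least $4$, so it cannot be in contact with a bundle with two edges. Hence there are two kinds of connected diagrams.

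The first is a cycle of $m\ge2$ bundles, which contributes $b_m+o(1)$. It arises in exactly one way from a single trace $T_{2m}$ running twice around the cycle. It arises in $2m$ ways, given by rotations and reflections, from two traces $T_m$. This gives the means and covariances of the $G_m$.

The second is a pair of roses, between which every trace alternates. All $m_a$ must then be even. With $\ell=\sum_am_a/2$, the total contribution is
\[
\frac{2^r}n\sum_{i<j}\sum_kd_{ik}^\ell\sum_ld_{jl}^\ell=2^r\int x^\ell d\nu_n .
\]
For $\ell=1$ there is no such diagram, and the integral vanishes. The last expression is the joint cumulant of the variables $2\sum_{x\in\Xi_n}x^{m_a/2}$, $1\le a\le r$.
\end{proof}

\subsection*{Proofs of Theorem \ref{thm:break} and of the corollaries}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:break}}]
We regard $\Lambda=V_n/\E V_n$ as a probability density and separate it from the uniform distribution by the statistic
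\[
Y=\sum_{k=1}^nY_k,\qquad Y_k=\sum_{i<j}d_{ik}d_{jk}.
\]
The sums $\sum_kd_{ik}d_{jk}$ are centered and uncorrelated with variances $\kappa_i\kappa_j/N$, so that $\E Y^2\lesssim\Delta_n$. We will show that
\begin{align}\label{goal}
\log\E V_n=\mu_n+O(1),\qquad \E[\Lambda(Y+\Delta_n)^2]\lesssim\Delta_n .
\end{align}
The theorem then follows from Chebyshev's inequality and
\[
\Pr(\log V_n-\mu_n\ge-M)\le\Pr(Y<-\Delta_n/2)+Ce^M\,\E[\Lambda I\{Y\ge-\Delta_n/2\}].
\]

Let $\omega_i$ be the exterior product of the columns of $\bU_i$, so that $V_n=\|\omega_1\wedge\dots\wedge\omega_q\|^2$. The exterior powers of the standard $m$-dimensional representation of the symmetric group on $m+1$ letters are absolutely irreducible and pairwise inequivalent \cite[Proposition 3.12 and Exercise 4.6]{fultonharris}. Let $x,x'$ be exterior vectors and $g$ a uniform group element. By Schur's orthogonality relations, $\E[(gx)(gx')^\top]$ vanishes if the degrees differ, and equals $\langle x,x'\rangle\binom mj^{-1}$ times the identity if both are $j$. For independent $g_i$ and vectors $x_i,x_i'$ of degree $j_i$, this gives
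\begin{align}\label{schur}
\E\Big\langle\bigwedge_ig_ix_i,\bigwedge_ig_ix_i'\Big\rangle=w_m(\mathbf j)\prod_i\langle x_i,x_i'\rangle,\qquad w_m(\mathbf j)=\frac{(m)_{\sum_ij_i}}{\prod_i(m)_{j_i}} .
\end{align}
In particular, $\E V_n=w_N(\mathbf p)$ for all data, and Stirling's formula yields $\log\E V_n=\mu_n+\sigma_n^2/2+o(1)$. The orthogonality relations also show that averaging $\Lambda$ over some of the permutations gives the density $\Lambda$ of the remaining blocks. For each monomial in $Y$ or $Y^2$, we may therefore retain only the at most four blocks that occur in it. Let $c'$ be the sum of their $c_i$.

We condition on the first two rows of these blocks. The permutations of the other rows act on $W'=\{\mathbf u\in W:u_1=u_2=0\}$ by the standard representation, and they fix its orthogonal complement in $W$ pointwise. Let $f_1,f_2$ be the symmetric orthonormalization of $\bI_W\mathbf e_1,\bI_W\mathbf e_2$, which span this complement. Write $\omega_i=\sum_{S\subset\{1,2\}}f_S\wedge x_{i,S}$, where $f_S=\bigwedge_{a\in S}f_a$ and $x_{i,S}$ lies in the exterior algebra of $W'$. Put $\bH_i=(f_a^\top\bP_if_b)_{a,b\le2}$. Contracting $\omega_i$ with $f_1$ and $f_2$ gives
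\begin{gather*}
\|x_{i,\{1,2\}}\|^2=\det\bH_i,\qquad \|x_{i,\{a\}}\|^2=(\bH_i)_{aa}-\det\bH_i,\\
\langle x_{i,\{1\}},x_{i,\{2\}}\rangle=(\bH_i)_{12},\qquad \|x_{i,\emptyset}\|^2=\det(\bI-\bH_i).
\end{gather*}
By \eqref{schur}, the conditional expectation of $\Lambda$ is
\begin{align}\label{condexp}
\sum\Big\langle\bigwedge_if_{S_i},\bigwedge_if_{S_i'}\Big\rangle\frac{w_{N-2}(\mathbf p-\mathbf s)}{w_N(\mathbf p)}\prod_i\langle x_{i,S_i},x_{i,S_i'}\rangle,
\end{align}
where the sum is over disjoint families $(S_i)$ and $(S_i')$ with $|S_i|=|S_i'|=s_i$. The ratio equals $(1-c')^{2-\sum_is_i}\prod_i(1-c_i)^{s_i-2}+O(1/n)$. Terms with $s_i>p_i$ vanish, and we give them the same coefficient. The Gram matrix $\mathbf G$ of $\bI_W\mathbf e_1,\bI_W\mathbf e_2$ is $\bI+O(1/n)$, and $\bH_i=c_i\bI+(1-c_i)\mathbf G^{-1/2}((\bA_i)_{ab})_{a,b\le2}\mathbf G^{-1/2}$. Hence \eqref{condexp} is a linear combination, with bounded deterministic coefficients, of products $\prod_i\psi_i$, where
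\[
\psi_i\in\{1,\ d_{i1},\ d_{i2},\ (\bA_i)_{12},\ \delta_i\},\qquad \delta_i=d_{i1}d_{i2}-(\bA_i)_{12}^2 .
\]
To find the coefficients of the products without a factor $(\bA_i)_{12}$, we formally set these entries to zero and discard the errors $O(1/n)$. Only terms with $S_i=S_i'$ remain, and \eqref{condexp} factorizes into
\[
\prod_{a=1}^2\Big[\prod_i(1-d_{ia})\cdot\Big(1+\sum_i\frac{d_{ia}}{1-d_{ia}}\Big)\Big].
\]
Each bracket is a multi-affine polynomial with constant term $1$, in which $d_{ia}d_{ja}$ has coefficient $-1$.

Put $\gamma_i=\kappa_i/n\le a_i$. We average over ordered pairs of distinct rows, using $\sum_kd_{ik}=0$, $\sum_{l\ne k}(\bA_i)_{kl}=-d_{ik}$ and $\sum_l(\bA_i)_{kl}^2=(1-a_i)d_{ik}+a_iN/n$. We also use that $\bA_i$ and its entrywise square have bounded norms. For each of the five choices of $\psi_i$, this gives
\begin{gather*}
\E[d_{ia}\psi_i]=\gamma_i\big(I\{\psi_i=d_{ia}\}+O(1/n)\big),\qquad \E[d_{ia}^2\psi_i]=O(\gamma_i),\\
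\E[d_{i1}d_{i2}\psi_i]=\gamma_i\big(\gamma_iI\{\psi_i=\delta_i\}+O(1/n)\big).
\end{gather*}
For $i<j$ and $k<l$, let $\gamma_{ijkl}$ be the product of $\gamma_u$ over the distinct elements $u$ of $\{i,j,k,l\}$. By the independence of the blocks,
\begin{gather*}
\E[\Lambda d_{i1}d_{j1}]=-\gamma_i\gamma_j(1+O(1/n)),\qquad \E[\Lambda d_{i1}d_{j1}d_{k1}d_{l1}]=O(\gamma_{ijkl}),\\
\E[\Lambda d_{i1}d_{j1}d_{k2}d_{l2}]=\gamma_i\gamma_j\gamma_k\gamma_l+O(\gamma_{ijkl}/n).
\end{gather*}
Since $\sum_{i<j}\gamma_i\gamma_j=\Delta_n/n$ and $\sum_i\gamma_i\lesssim1$, we have $\sum\gamma_{ijkl}\lesssim\Delta_n/n\lesssim1$. As $\Lambda$ is invariant under a common permutation of the rows, it follows that
\[
\E[\Lambda Y]=-\Delta_n+O(\Delta_n/n),\qquad \E[\Lambda Y^2]=n\E[\Lambda Y_1^2]+nN\E[\Lambda Y_1Y_2]=\Delta_n^2+O(\Delta_n).
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollary \ref{cor:corr}}]
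Locally uniformly in $u\in\mathbb R$,
\[
\log\E[e^{\mathrm iu\Psi_n}\mid\cF_n]=\int\{(1-x)^{\mathrm iu}-1+\mathrm iux\}\,d\nu_n=-\frac{u^2+\mathrm iu}2\Delta_n+O\Big(\int|x|^3d\nu_n\Big).
\]
The remainder tends to zero in probability. Hence the conditional law of $\sigma_nZ+\Psi_n$ is asymptotically $\mathcal N(-\Delta_n/2,\sigma_n^2+\Delta_n)$, and \eqref{approx} gives the assertion.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollary \ref{cor:pop}}]
Write $a\preceq b$ if $a\le b\log^Cn$. Fix a block, and put $m=p_i+1$ and $w=(v_i+m)/n$. It suffices to show that $\E\kappa_i\preceq w$, uniformly in $i$. Indeed, then $K_n=o_{\Pr}(\sqrt n)$, so that (A3) holds and $\Delta_n\conp0$.

Let $\mathbf Z$ have the rows $\bz_k^\top=(1,\bx_k^{(i)\top})/\sqrt n$, and put $\bS=\mathbf Z^\top\mathbf Z$. For $s$ on the circle $|s-1|=1-1/k_n$, define
\[
\bR=(\bS+s\bI)^{-1},\quad \bR_1=(\bS-\bz_1\bz_1^\top+s\bI)^{-1},\quad t=\bz_1^\top\bR_1\bz_1,\quad \tau=\E t=\E\tr\bR_1/n .
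\]
Since $\operatorname{Re}s\ge1/k_n$, we have $\|\bR_1\|\le k_n$, $\operatorname{Re}t\ge0$ and $|\tr\bR-\tr\bR_1|\le k_n^2\|\bz_1\|^2$. As $\E\|\bz_1\|^4\lesssim w$, the Efron--Stein inequality gives $\Var(\tr\bR_1)\preceq nw$. Conditioning on $\bR_1$ then gives $\Var t\preceq w/n$. Because $\bz_1^\top\bR\bz_1=t/(1+t)$, it follows that
\begin{align}\label{resvar}
\Var(\bz_1^\top\bR\bz_1)\preceq w/n,\qquad \Big|\E\bz_1^\top\bR\bz_1-\frac\tau{1+\tau}\Big|\preceq w/n .
\end{align}
The identity $m=s\tr\bR+\sum_k\bz_k^\top\bR\bz_k$ now yields $|s\tau+\tau/(1+\tau)-m/n|\preceq w/n$. The left-hand side vanishes at $\tau_0=(m/n)\int(x+s)^{-1}dF(x)$, where $F$ is the Marchenko--Pastur law with ratio $m/n$. Thus
\[
|\tau-\tau_0|\,\big|s+(1+\tau)^{-1}(1+\tau_0)^{-1}\big|\preceq w/n .
\]
The arguments of $\tau$ and $\tau_0$ lie between $0$ and $-\arg s$. Hence the two summands in the second factor form an acute angle, and this factor is at least $|s|\ge1/k_n$. We conclude that $|\E\tr\bR-n\tau_0|\preceq w$.

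On the circle, $|s-1|^{-j}\le4$ for $j\le k_n$. The support of $F$ is bounded away from zero. Cauchy's formula, the last bound and \eqref{resvar} therefore give
\[
\E\tr(\bS+\bI)^{-k_n}\preceq w,\qquad \Var\big(\bz_1^\top(\bS+\bI)^{-j}\bz_1\big)\preceq w/n,\quad 1\le j\le k_n .
\]
Finally, write the projection onto the column space of $\mathbf Z$ as
\[
\bH=\sum_{j=1}^{k_n}\mathbf Z(\bS+\bI)^{-j}\mathbf Z^\top+\bH' .
\]
The matrix $\bH'$ has eigenvalues in $[0,1]$ and trace at most $\tr(\bS+\bI)^{-k_n}$, so that $\E(H_{11}')^2\preceq w/n$. The $(1,1)$ entry of the sum has mean $\{m-\E\tr(\bS+\bI)^{-k_n}\}/n$ and variance $\preceq w/n$. Hence $\E(H_{11}-m/n)^2\preceq w/n$, which gives $\E\kappa_i\preceq w$.
\end{proof}

\end{document}
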